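\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\omz}{\omega_z}
\newcommand{\nbar}{\bar{n}}
\newcommand{\nmax}{n_{\max}}
\newcommand{\adag}{a^{\dagger}}
\newcommand{\bdag}{b^{\dagger}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\heading}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Long-time law of quantum-measurement backaction heating at arbitrary granularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{An optical cavity that monitors a mechanical oscillator also heats
it, through the shot noise of the intracavity photons \cite{murch,purdy}.
The accepted law for this heating, and for the cavity cooling that competes
with it, assumes small excursions and weak single-photon forces
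\cite{murch,marq07,wils07}. Here we derive the long-time behavior of an
otherwise undamped oscillator from the full nonlinear master equation, for
any single-photon force, probe power and cavity linewidth. The outcome is
decided by one exponent, $\alpha$, which is independent of the probe power.
For $\alpha<0$ there is no stationary state, and the energy grows as
$t^{2/3}$ with an explicit limiting distribution. For $\alpha>0$ stationary
states exist but are never thermal: their phonon moments of order above
$\alpha$ diverge. We find $\alpha$ in closed form on every motional sideband
and, to exponential accuracy, between the sidebands of a broad cavity.
Cavity cooling thus fails at a sharp critical coupling, which can lie within
the regime usually regarded as non-granular.}

Murch, Moore, Gupta and Stamper-Kurn observed backaction heating in a
collective mode of an ultracold gas \cite{murch}. They characterized the
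coupling by a granularity $\epsilon$, the single-photon optomechanical
coupling rate divided by the cavity half-linewidth $\kappa$. For
$\epsilon\ll1$ and small occupation, they found that a mode of frequency
$\omz$ obeys
\begin{equation}
\frac{d}{dt}\langle\adag a\rangle=\kappa^2\epsilon^2\Bigl[S_{nn}^{(-)}
+\bigl(S_{nn}^{(-)}-S_{nn}^{(+)}\bigr)\langle\adag a\rangle\Bigr],\qquad
S_{nn}^{(\pm)}=\frac{2\nbar\kappa}{\kappa^2+(\Delta\pm\omz)^2},
\label{eq:linear}
\end{equation}
where $\nbar$ is the mean photon number and $\Delta$ the probe detuning.
Taken to long times, this law gives linear heating on resonance, exponential
heating for $\Delta>0$, and a finite occupation for every $\Delta<0$. That
occupation is the backaction limit of cavity cooling, which has since been
reached with a membrane \cite{peterson}.

The theory has been extended in several directions. The linearized model can
be solved at strong drive \cite{genes}. At arbitrary granularity
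\cite{rabl,nunn11}, Nunnenkamp, B{\o}rkje and Girvin obtained golden-rule
rates for a weak probe, and found non-thermal states of a damped oscillator
\cite{nunn12}. Large-amplitude motion has been treated classically
\cite{marq06}, numerically \cite{ludwig}, and with approximate Fokker--Planck
equations for limit cycles \cite{rodrigues,lorch}. References
\cite{nunn12,lorch} are the closest to the present work. To our knowledge,
it has not been determined, even for a weak probe, when the light alone
gives the oscillator a stationary state, or how the oscillator heats when it
does not.

Related questions arise in other cooling problems. Energy diffusion of fast
trapped ions was studied in Ref.\ \cite{java}, and power-law momentum
distributions occur in the Doppler and cavity cooling of free atoms
\cite{castin,niedenzu}. Power-law tails have also been proved for
oscillators with nonlinear dissipation \cite{mok}.

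In this work we take the model of Ref.\ \cite{murch} and make no further
approximation. With $\hbar=1$ and $n=\bdag b$ the photon number,
\begin{align}
\dot\rho&=-i[H,\rho]+\kappa\,(2b\rho\bdag-n\rho-\rho n),\label{eq:master}\\
H&=\omz\adag a-\Delta_0n-\kappa\epsilon(\adag+a)n+\cE(b+\bdag).
\label{eq:ham}
\end{align}
The probe amplitude is $\cE=\kappa\sqrt{\nmax}$, with $\nmax$ the resonant
photon number. The detuning $\Delta_0$ refers to the undisplaced oscillator,
so that $\Delta=\Delta_0+2\kappa^2\epsilon^2\nbar/\omz$. The parameters
$\omz$, $\kappa$, $\epsilon$ and $\cE$ take any positive values.

We find two constants that govern this equation: an exponent $\alpha$
independent of $\cE$, and a rate $\gamma>0$ exactly proportional to $\cE^2$.
The following statements are proved in the supplementary information.

(i) If $\alpha>0$, a stationary state exists. In every stationary state,
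$\langle(\adag a)^k\rangle$ is finite for $0\le k<\alpha$ and infinite for
$k>\alpha$.

(ii) If $\alpha<0$, there is no stationary state. For every initial state
with finite moments of $\adag a$ and $n$, and every $k>0$,
\begin{equation}
\lim_{t\to\infty}\frac{\langle(\adag a)^k\rangle}{(\gamma t)^{2k/3}}
=\frac{\Gamma(\nu+2k/3)}{\Gamma(\nu)},\qquad \nu=-\frac{2\alpha}{3}.
\label{eq:law}
\end{equation}
Thus $(\adag a)^{3/2}/\gamma t$ tends to a gamma distribution of shape $\nu$.

(iii) On the carrier and on every motional sideband, that is, whenever
$\Delta_0+\kappa^2\epsilon^2/\omz$ is an integer multiple of $\omz$,
\begin{align}
\alpha&=-\frac12-\Bigl(1+\frac{\Delta_0\omz}{2\kappa^2\epsilon^2}\Bigr)
\frac{2(\kappa^2+\omz^2)}{4\kappa^2+\omz^2}
\Bigl[1-\frac{8\kappa^2/\omz^2}{e^{2\pi\kappa/\omz}-1}\Bigr],
\label{eq:alpha}\\
\gamma&=\frac94\,\frac{\epsilon\kappa^3\nmax}{\kappa^2+\omz^2}.
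\label{eq:gamma}
\end{align}
At other detunings, $\alpha$ and $\gamma$ are given by an explicit linear
problem on a circle [Eq.\ \ref{eq:def}]. For $\kappa\gg\omz$, Eqs.\
\ref{eq:alpha} and \ref{eq:gamma} hold there too, up to corrections of order
$e^{-\pi\kappa/\omz}$ times a power of $\kappa/\omz$.

A simple picture lies behind these results. An oscillator of large amplitude
$r$ sweeps the cavity through resonance twice per period. Each passage
admits a photon with probability proportional to $1/r$, so even a strong
probe eventually delivers its photons one at a time. Each photon changes $r$
by a bounded random step, and such a walk spreads as $r^3\propto t$.
Interference between passages biases the steps periodically in $r$, but a
reflection symmetry cancels the net effect. The same symmetry removes the
contribution of photon pairs, which would otherwise make $\alpha$ depend on
power. The remaining bias falls as $1/r$. This is the critical case of
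Lamperti's theory of random walks \cite{lamperti}. We adapt his method of
moments, and its extension to modulated walks \cite{georgiou,lo}, to the
quantum dynamics.

For a broad cavity, Eq.\ \ref{eq:alpha} reduces to
$\alpha\simeq-1-\Delta_0\omz/4\kappa^2\epsilon^2$. A stationary state then
requires a red detuning beyond $4\kappa^2\epsilon^2/\omz$, and a finite
energy requires twice as much. At the optimal weak-probe cooling point,
$\Delta_0=-\kappa$, the critical granularity is
\begin{equation}
\epsilon_c\simeq\tfrac12\sqrt{\omz/\kappa}\ll1 .
\end{equation}
The parameters reported in Ref.\ \cite{murch} for $10^5$ atoms give
$\kappa/\omz\simeq16$ and $\epsilon\simeq0.21$, above
$\epsilon_c\simeq0.13$. Equation \ref{eq:linear} predicts that an undamped
mode with these parameters settles at about seven quanta. In fact it heats
without bound, however weak the probe.

Resolving the sidebands does not remove the threshold. For $\kappa\ll\omz$
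and a probe on the $l$th red sideband,
$\alpha\to l(\omz/\kappa\epsilon)^2-3/2$. On the first sideband, the
stationary energy is infinite once the single-photon coupling
$\kappa\epsilon$ exceeds $\sqrt{2/5}\,\omz$, and the stationary state
disappears above $\sqrt{2/3}\,\omz$.

These results are theoretical, and concern a harmonic, linearly coupled mode
with no mechanical damping. They do not alter the interpretation of the
measurement in Ref.\ \cite{murch}, where a quality factor near 40 drained
energy from the mode. They are also asymptotic. We do not bound the time
needed to reach Eq.\ \ref{eq:law}, nor the weight in the stationary tail,
and we leave open the borderline cases $\alpha=0$ and $k=\alpha$. A test
would need a long-lived mode with $\kappa\epsilon^2\sim\omz$. Its signature
would be a threshold in $\Delta_0$ that stays fixed as the probe power is
varied.

\clearpage

\begin{center}\textbf{\Large{Supplementary Information}}\end{center}

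\heading{Development of the phase-space description}

We set $\omz=1$ and define
\begin{equation}
\beta=2\kappa^2\epsilon^2,\quad \delta=\Delta_0+\beta/2,\quad
X=\kappa\epsilon(\adag+a),\quad P=i\kappa\epsilon(\adag-a),
\end{equation}
so that $[X,P]=i\beta$. The polaron transformation \cite{rabl,nunn11} shifts
$X$ by $\beta n$. It replaces $b$ by $B=be^{-iP}$, and $H$ by
$H_0+\cE(B+B^\dagger)$ with $H_0=\adag a-\Delta_0n-\beta n^2/2$. Observables
then evolve under $\cL=\cL_0+\cE\cL_1$, where
\begin{equation}
\cL_0A=i[H_0,A]+\kappa(2B^\dagger AB-nA-An),\qquad
\cL_1A=i[B+B^\dagger,A].
\end{equation}

We describe an operator by its matrix elements $A_{jk}$ in photon number,
each written as a Weyl symbol on the plane $\xi=(X,P)$. The amplitude is
$r=|\xi|$, and $\adag a+1/2$ has symbol $r^2/2\beta$. With
$\ev(t)=(\cos t,\sin t)$, free motion gives $P(t)=\dot\ev(t)\cdot\xi$. The
only product rules we need are exact:
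\begin{equation}
e^{\pm iP(t)}A\ \to\ e^{\pm iP(t)}A\bigl(\xi\pm\tfrac\beta2\ev(t)\bigr),\qquad
Ae^{\pm iP(t)}\ \to\ e^{\pm iP(t)}A\bigl(\xi\mp\tfrac\beta2\ev(t)\bigr).
\label{eq:rules}
\end{equation}

Below, $C$ and $c$ are positive constants that may change from line to line.
We write $A=O(r^s)$ if $A_{jk}$ vanishes for $|j-k|>C$, and if $A_{jk}$ and
each of its derivatives obey a bound $C(1+j+k)^C(1+r)^s$.

Averages $\langle f(r,n)\rangle$ are taken over the Husimi distribution,
which is proportional to $\langle\xi,n|\rho|\xi,n\rangle$ with $|\xi\rangle$
a coherent state. In the phonon number state $m$, the variable $r^2/2\beta$
has a gamma distribution of shape $m+1$. Its moments therefore agree with
those of $\adag a$ up to lower-order terms. The Husimi function is a
Gaussian smoothing of the Wigner function. Hence, if the $j$th derivatives
of $f$ are $O(r^{s-j})$, the Husimi and Wigner averages of $f$ differ by the
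expectation of an $O(r^{s-2})$ operator.

For $A=O(r^s)$, the element $\langle\xi,j|A|\xi',k\rangle$ is a
Gaussian-windowed Fourier transform of $A_{jk}$. Integration by parts shows
that it decays faster than any power of $|\xi-\xi'|$. Bounding each
off-diagonal element of $\rho$ by the mean of two diagonal ones then gives
\begin{equation}
|\Tr\rho A|\le C\bigl\langle(1+n)^C(1+r)^s\bigr\rangle .
\label{eq:bound}
\end{equation}

The photon factor here is harmless. Equation \ref{eq:master} gives
$\cL n^k\le-\kappa n^k+C$ for integer $k\geq1$, so finite photon moments
stay bounded for all time. In a stationary state, the photon probabilities
satisfy the current balance
$2\kappa jP_j\le2\cE(jP_jP_{j-1})^{1/2}$. Thus $P_j\le\nmax P_{j-1}/j$, and
all photon moments are finite. By Young's inequality, the right side of Eq.\
\ref{eq:bound} is then at most $C(1+\langle r^{s'}\rangle)$ for any $s'>s$
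with $s'\ge0$. For the same reason, the polaron shift does not affect
statements (i) and (ii). Finally, finite phonon moments remain finite at
finite times, since Eq.\ \ref{eq:master} bounds the growth rate of
$\langle(1+\adag a+n^2)^k\rangle$ by a multiple of itself.

The next three sections establish the following result. Let $\phi(r)$ be
smooth, zero for $r\le1$, and such that $|\phi^{(j)}|\le C_jr^{s-j}$ for all
$j$. Then there is a Hermitian operator $Q$, linear in $\phi$, with
\begin{equation}
Q=\phi+O(r^{s-1}),\qquad \cL Q=\cG\phi+O(r^{s-13/4}),\qquad
\cG\phi=\frac{\cE^2D}{r}\Bigl[\phi''-2(\alpha+1)\frac{\phi'}{r}\Bigr].
\label{eq:key}
\end{equation}
The constants $D>0$ and $\alpha$ do not depend on $\cE$. The error bounds
depend on $\phi$ only through $s$ and the $C_j$.

\heading{Expansion in the number of admitted photons}

Under $\Phi_0(t)=e^{t\cL_0}$ the plane rotates and photons leave, each
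departure shifting the symbol by a distance $\beta$. The probability that
any of $j$ photons remains is at most $je^{-2\kappa t}$. Hence
$\Phi_0(2\pi l)$ converges exponentially, within each class $O(r^s)$, to a
map $\Phi_\infty$. The operator $\Phi_\infty A$ is determined by $A_{00}$
and has the same vacuum element. The sum
\begin{equation}
G=\sum_{l\ge0}\bigl[\Phi_0(2\pi l)-\Phi_\infty\bigr]
\quad\text{satisfies}\quad
\bigl[1-\Phi_0(2\pi)\bigr]G=1-\Phi_\infty,
\label{eq:G}
\end{equation}
and it too preserves each class.

Define the Dyson terms by $\dot\Phi_k=\cL_0\Phi_k+\cL_1\Phi_{k-1}$, with
$\Phi_k(0)=0$ for $k\ge1$. We use only the finite sum
$\Phi=\sum_{k=0}^5\cE^k\Phi_k$, which obeys the exact identity
\begin{equation}
\Phi(t)A-A=\cL\int_0^t\Phi(t')A\,dt'-\cE^6\cL_1\int_0^t\Phi_5(t')A\,dt'.
\label{eq:duhamel}
\end{equation}
The small parameter will be $r^{-1/2}$, so $\cE$ need not be small.

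To evaluate a symbol near $\xi=r\ev(\theta)$, write its argument as
$\xi+\eta$ and regard it as a function of $\eta$. In the frame rotating with
the oscillator, $\cL_0(t)$ is then independent of $\xi$, while
\begin{equation}
\cL_1(t)=\dot wK_-(t)+\dot w^*K_+(t),\qquad
w(t)=\int_0^te^{-ir\sin(\theta-t')}dt'.
\end{equation}
Here $K_-=i[B(t),\,\cdot\,]$ and $K_+=i[B^\dagger(t),\,\cdot\,]$ act on
$\eta$. They commute at equal times, because $[B,B^\dagger]=1$. We can
therefore use the transformation of Doss and Sussmann \cite{doss}. As a
power series in $\cE$, the propagator equals $\Psi e^{\cE Z}$, where
\begin{equation}
Z=wK_-+w^*K_+,\qquad
\dot\Psi=\Psi\bigl[e^{\cE Z}\cL_0-\partial_te^{\cE Z}\bigr]e^{-\cE Z},
\label{eq:doss}
\end{equation}
and $\partial_t$ is taken at fixed $w$.

The term of order $\cE^k$ is thus a time integral of a form of degree $k$ in
$w$ and $w^*$. Its coefficients are independent of $\xi$. They are built
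from undriven propagators, shifts, phases, derivatives, and factors of
polynomial growth in $\eta$ and $n$, all of which preserve our bounds. Van
der Corput's lemma \cite{stein} gives $|w|\le Cr^{-1/2}$ for $t\le2\pi$. For
such times,
\begin{equation}
A=O(r^s)\quad\Longrightarrow\quad\Phi_k(t)A=O(r^{s-k/2}).
\label{eq:half}
\end{equation}

A first consequence is an averaging rule. Let $\Pi_0$ project onto the
photon vacuum, and let $\bar A(r)$ be the angular average of $A_{00}$. Then
\begin{equation}
A=O(r^s)\quad\Longrightarrow\quad
A=\Pi_0\bar A+\cL\,O(r^s)+O(r^{s-1/2}).
\label{eq:average}
\end{equation}
Indeed, by Eqs.\ \ref{eq:duhamel} and \ref{eq:half}, $\Phi_0(t)A-A$ has the
form of the last two terms. Averaging over $0\le t\le2\pi$ replaces $A$ by
an operator $A'$ with $A'_{00}=\bar A$. The remainder
$A''=A'-\Pi_0\bar A$ equals $[1-\Phi_0(2\pi)]GA''$, which again has that
form.

Now take a radial function $F=O(r^s)$ with $F'=O(r^{s-1})$. Its dressed
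version $\hat F=\Phi_\infty F=F+O(r^{s-1})$ is annihilated by $\cL_0$. Put
\begin{equation}
V=\Phi(2\pi)-\Phi_0(2\pi),\qquad
Q_F=\frac1{2\pi}\int_0^{2\pi}dt\,\Phi(t)\sum_{k=0}^4(GV)^k\hat F .
\end{equation}
For $k\ge1$, $\Phi_k$ annihilates the identity. We may thus subtract the
constant $F(\xi)$ before applying Eq.\ \ref{eq:half}, so every term of order
$\cE^k$ with $k\geq1$ is $O(r^{s-1-k/2})$. Equations \ref{eq:G} and
\ref{eq:duhamel} give a telescoping sum,
\begin{equation}
\cL Q_F=\frac1{2\pi}\sum_{k=0}^3\Phi_\infty V(GV)^k\hat F+O(r^{s-7/2}).
\label{eq:LQ}
\end{equation}
Each $\cL_1$ changes the difference of the photon indices by one, so odd
orders in $\cE$ have no vacuum element. Only the orders $\cE^2$ and $\cE^4$
remain to be found.

At order $\cE^4$ we need just a symmetry. By stationary phase, $w(t)$ is
close to a step function. It jumps by $(2\pi/r)^{1/2}e^{-i\sigma(r-\pi/4)}$
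at the times when $\sin(\theta-t)=\sigma=\pm1$. The error is at most
$Cr^{-1/2}[d(t)+d(0)]$, where $d(t)=\min\{1,r^{-1/2}/|\cos(\theta-t)|\}$.
After integration over times and over $\theta$, the error from using the step
function is smaller than the bound in Eq.\ \ref{eq:half} by a factor
$Cr^{-1/2}\ln r$.

With the step function, Eq.\ \ref{eq:doss} describes undriven evolution
interrupted by the unitary kicks
\begin{equation}
\exp\Bigl[-i\cE\sqrt{2\pi/r}\,\bigl(be^{-i\sigma y}+\bdag e^{i\sigma y}\bigr)\Bigr],
\qquad y=r-\pi/4+\eta\cdot\ev(\theta).
\end{equation}
A photon leaving at time $t$ shifts $y$ by $\beta\cos(t-\theta)$. This
dynamics closes on symbols that depend on $y$ alone. It is invariant under
$(y,\theta)\to(-y,\theta+\pi)$ and under $(y,b)\to(y+\pi,-b)$.

The function $F$ chosen below has the local form
$\mathrm{const}+\phi'(r)Y(y)+O(r^{s-2})$, where $Y(y)-y$ is odd and
$\pi$-periodic. For such $F$, the angular average of the vacuum element of
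the $\cE^4$ term in Eq.\ \ref{eq:LQ} is therefore
\begin{equation}
\cE^4\,\frac{\phi'(r)}{r^2}\,\Theta(y)+O(r^{s-13/4}),\qquad
\Theta(y)=-\Theta(-y)=\Theta(y+\pi),
\label{eq:pairs}
\end{equation}
with $\Theta$ smooth. From here on $y=r-\pi/4$. The remainder is bounded by
$Cr^{s-7/2}\ln r$, and each of its derivatives by $Cr^{s-3}$. Interpolating
between these bounds gives the stated order for all derivatives.

\heading{Calculation of the single-photon term}

We denote the vacuum element of the second-order term in Eq.\ \ref{eq:LQ} by
$\cE^2\cA F$. Combining $\Phi_2$ with $\Phi_1G\Phi_1$ shows that $\cA F$ is
the angular average of
$[\cL_1\int_0^\infty d\tau\,\Phi_0(\tau)\cL_1\hat F]_{00}$.

Let $\Ex$ denote the average over a photon dwell time $u>0$ with density
$2\kappa e^{-2\kappa u}$. Then $\hat F_{11}=\Ex F(|\xi+\beta\ev(u)|)$ and
$(\cL_1\hat F)_{01}=i(e^{-iP}\hat F_{11}-Fe^{-iP})$. Under $\Phi_0(\tau)$
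the latter rotates and acquires a factor $e^{(i\delta-\kappa)\tau}$.
Applying Eq.\ \ref{eq:rules}, we obtain
\begin{align}
\cA F&=2\,\mathrm{Re}\int_0^{2\pi}\frac{dt_2}{2\pi}\int_0^\infty d\tau\,
e^{ir(\sin t_2-\sin t_1)}\,e^{i\delta\tau-i(\beta/2)\sin\tau}\,\Lambda,
\label{eq:exactA}\\
\Lambda&=e^{-\kappa\tau}\Bigl\{\Ex F\bigl(\bigl|\xi+\beta\ev(t_2+u)
-\tfrac\beta2(\ev_1+\ev_2)\bigr|\bigr)
-F\bigl(\bigl|\xi+\tfrac\beta2(\ev_2-\ev_1)\bigr|\bigr)\Bigr\}.
\end{align}
Here $t_1=t_2-\tau$, $\ev_i=\ev(t_i)$ and $\xi=(r,0)$. The phase is
stationary at $\tau=j\pi$, $\sin t_2=-\sigma$ and $\sin t_1=-\sigma_1$,
where $j\ge0$, $\sigma=\pm1$ and $\sigma_1=(-1)^j\sigma$.

The points with $j=0$ lie on the boundary. To treat them, set
$\psi=(t_1+t_2)/2$ and integrate by parts in $u$:
\begin{equation}
\Lambda=\beta\int_{\tau/2}^\infty du\,e^{-2\kappa u}\,
\dot\ev(\psi+u)\cdot\nabla F\bigl(\xi+\beta\ev(\psi+u)
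-\beta\cos(\tau/2)\ev(\psi)\bigr).
\end{equation}
For the part of $\Lambda$ even in $\tau$, Eq.\ \ref{eq:exactA} extends
smoothly through $\tau=0$. This gives an interior stationary point with half
the weight of the others. The odd part begins with
$\frac12\beta\tau F'(r)\sin\psi$, which integrates to zero because the phase
$2r\sin(\tau/2)\cos\psi$ is even in $\psi$. The rest of the odd part
vanishes as $\tau^3$, and its contribution from near $\tau=0$ is suppressed
by $r^{-4}$. To see this, integrate by parts in $\psi$ where $\cos\psi$ is
small, and in $\tau$ elsewhere.

Let $x_i$ be the deviation of $t_i$ from a stationary point. The two-term
stationary-phase formula \cite{stein} applies to the amplitude the operator
\begin{equation}
\frac{e^{i(\sigma_1-\sigma)y}}{r}\Bigl\{1+\frac{i}{2r}\Bigl[
\sigma\bigl(\partial_{x_2}^2+\tfrac14\bigr)
-\sigma_1\bigl(\partial_{x_1}^2+\tfrac14\bigr)\Bigr]\Bigr\}_{x_1=x_2=0}.
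\label{eq:sp}
\end{equation}
We abbreviate
\begin{equation}
\zeta=\pi(\kappa-i\delta),\quad \delta_j=\delta-(-1)^j\beta/2,\quad
F_\sigma=F(r+\sigma\beta\sin u),\quad T_\sigma F=\Ex F_\sigma-F .
\end{equation}
Keeping only radial displacements, the amplitude to second order in the
$x_i$ is
\begin{align}
&e^{-j\zeta}\,e^{(i\delta_j-\kappa)(x_2-x_1)}\,
e^{-\beta(\sigma_1x_1+\sigma x_2)\partial_r/2}
\Bigl[T_\sigma F+x_2\bigl(2\kappa T_\sigma F-\sigma\beta F'\bigr)\nonumber\\
&\hspace{4cm}+\tfrac12x_2^2\bigl(4\kappa^2T_\sigma F
-2\kappa\sigma\beta F'-\beta^2F''\bigr)\Bigr].
\label{eq:amp}
\end{align}
A tangential displacement $\eta_\perp$ adds $\eta_\perp^2/2r$ to the
argument of $F$. In the two terms of $\Lambda$, $|\eta_\perp|$ equals
$\beta(1-\cos u)$ and $0$ for even $j$, and $\beta|\cos u|$ and $\beta$ for
odd $j$.

We insert Eq.\ \ref{eq:amp} in Eq.\ \ref{eq:sp} and use
$2\kappa T_\sigma F=\sigma\beta\,\Ex[F'_\sigma\cos u]$. The even values of
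$j$ sum to $\coth\zeta$ and the odd values to $1/\sinh\zeta$. The result is
\begin{equation}
\cA F=\frac{\cA_0F}{r}+\frac{\cA_1F}{r^2}+O(r^{s-4}),\qquad
\cA_0F=\sum_\sigma\mathrm{Re}\Bigl[\frac{\cosh\zeta+e^{-2i\sigma y}}
{\sinh\zeta}\Bigr]T_\sigma F,
\label{eq:A0}
\end{equation}
with
\begin{align}
\cA_1F={}&\mathrm{Re}(\coth\zeta)\sum_\sigma\Ex\Bigl\{\Bigl[
\beta\delta_0(1-\cos u)+\tfrac{\beta^2}{2}(1-\cos u)^2\Bigr]F'_\sigma\Bigr\}
\nonumber\\
&+\sum_\sigma\mathrm{Re}\Biggl(\frac{e^{-2i\sigma y}}{\sinh\zeta}\Bigl\{
\Ex\Bigl[\bigl(\beta\delta_1+\tfrac{\beta^2}{2}\cos^2u\bigr)F'_\sigma\Bigr]
-\tfrac{\beta^2}{2}F'\nonumber\\
&\hspace{3.6cm}+i\sigma\Bigl(\kappa^2-\delta_1^2+\tfrac14
+\tfrac{\beta^2}{4}\partial_r^2\Bigr)T_\sigma F\Bigr\}\Biggr).
\label{eq:A1}
\end{align}

The sign of $\sin u$ is independent of $|\sin u|$, and is positive with
probability $e^{\pi\kappa}/(2\cosh\pi\kappa)$. Collecting upward and
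downward steps, we find
\begin{equation}
\cA_0F=\mathrm{Re}(\coth\zeta)\sum_\pm
\Bigl[1+\frac{\cos(2y\mp\pi\delta)}{\cosh\pi\kappa}\Bigr]
\Ex\bigl[F(r\pm\beta|\sin u|)-F(r)\bigr].
\label{eq:walk}
\end{equation}
This generates a random walk with strictly positive, $\pi$-periodic rates.
The walk is symmetric under $y\to-y$.

\heading{Drift and diffusion at large amplitude}

Consider $\cA_0$ on $\pi$-periodic functions. It is multiplication by a
strictly negative function, plus jump terms. The latter gain half a
derivative, since the $l$th Fourier coefficient of the step distribution is
bounded by $C|l|^{-1/2}$. Thus $\cA_0$ is a Fredholm operator of index zero
on every Sobolev space. By the maximum principle, its kernel consists of the
constants.

The walk therefore has a unique invariant probability $\mu$ on the circle,
which is even by symmetry. For smooth $f$, the equation $\cA_0\chi=f$ has a
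smooth periodic solution exactly when the mean $\mu(f)$ vanishes.

The local drift $\cA_0y$ is odd, so its mean is zero. Hence there is an odd
periodic $\chi_1$ for which $Y=y+\chi_1$ obeys $\cA_0Y=0$. We define
\begin{equation}
D=\tfrac12\,\mu(\cA_0Y^2),\qquad
\alpha=-1-\frac{\mu(\cA_1Y)}{2D},\qquad
\gamma=\frac{9\cE^2D}{(2\beta)^{3/2}} .
\label{eq:def}
\end{equation}
Since $\cA_0Y=0$, the function $\cA_0Y^2$ is the rate-weighted mean square
step of $Y$, so $D>0$. Neither $D$ nor $\alpha$ involves $\cE$.

Now choose $F=\phi+\phi'\chi_1+\phi''\chi_2+\phi'\chi_3/r$, with $\chi_2$
and $\chi_3$ periodic. Expanding $\phi$ in a Taylor series, the sum of
$\cE^2\cA F$ and Eq.\ \ref{eq:pairs} becomes
\begin{equation}
\frac{\cE^2}{r}\Bigl[\phi''\,(f_2+\cA_0\chi_2)
+\frac{\phi'}{r}\bigl(\cA_1Y+\cE^2\Theta+\cA_0\chi_3\bigr)\Bigr]
+O(r^{s-13/4}),
\label{eq:homog}
\end{equation}
where $f_2=\frac12\cA_0(Y^2-\chi_1^2)$ has mean $D$. We pick $\chi_2$ and
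$\chi_3$ so that each parenthesis equals its mean. Because $\Theta$ is odd,
$\mu(\Theta)=0$, and the probe power drops out of the second mean.
Expression \ref{eq:homog} then equals $\cG\phi+O(r^{s-13/4})$.

The operator $\cL Q_F-\cG\phi$ is thus $O(r^{s-3})$, and the angular average
of its vacuum element is $O(r^{s-13/4})$. By Eq.\ \ref{eq:average}, an
$O(r^{s-3})$ correction to $Q_F$ gives an operator $Q$ satisfying Eq.\
\ref{eq:key}.

\heading{Evaluation of the exponent and the heating rate}

For integer $\delta$, the upward and downward rates in Eq.\ \ref{eq:walk}
both equal $\coth\pi\kappa+v(y)$, where
$v=(-1)^\delta\cos2y/\sinh\pi\kappa$. Then $Y=y$, and the density of $\mu$
is proportional to the reciprocal rate. This reciprocal has uniform average
one, so $\mu(v)=1-\coth\pi\kappa$ and $D=\beta^2\,\Ex\sin^2u$.

For $F=y$, the last line of Eq.\ \ref{eq:A1} cancels between the two values
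of $\sigma$. Using $\delta_1=\delta_0+\beta=\Delta_0+\beta$, we have
\begin{align}
\cA_1y&=\coth\pi\kappa\,\bigl[2\beta\delta_1\Ex(1-\cos u)-D\bigr]
+v\,\bigl[2\beta\delta_1-D\bigr],\\
\mu(\cA_1y)&=2\beta\delta_1\bigl[1-\coth\pi\kappa\;\Ex\cos u\bigr]-D .
\end{align}
The averages are $\Ex\cos u=4\kappa^2/(4\kappa^2+1)$ and
$\Ex\sin^2u=1/[2(\kappa^2+1)]$. Substituting them in Eq.\ \ref{eq:def} gives
Eqs.\ \ref{eq:alpha} and \ref{eq:gamma}.

For general $\delta$, let $\kappa\to\infty$ with $\beta$, $1/\beta$ and
$|\delta|$ bounded by a fixed power of $\kappa$. Both $\coth\zeta-1$ and the
$y$-dependent coefficients of $\cA_0$ and $\cA_1$ are then at most
$e^{-\pi\kappa}$ times a power of $\kappa$. Without them, $\cA_0$ is
diagonal in Fourier modes. Restricting $\Ex$ to $u<1/\kappa$ shows that its
nonzero eigenvalues exceed $c\min(1,\beta^2/\kappa^2)$ in magnitude. A
Neumann series then gives $Y=y$ and a uniform $\mu$, up to errors of the
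same exponentially small form. Equation \ref{eq:def} again yields Eqs.\
\ref{eq:alpha} and \ref{eq:gamma} to this accuracy, which completes
statement (iii).

\heading{Absence of rapidly decaying stationary states}

Equation \ref{eq:key} describes only large amplitudes, and so leaves open
the possibility of a stationary state that avoids them. Here we show that no
stationary state has all its moments finite. Suppose that $\rho$ is such a
state. Let $|m,k\rangle$ have $m$ phonons and $k$ photons, and put
$p_m=\langle m,0|\rho|m,0\rangle$. By assumption,
\begin{equation}
\frac{\ln(1/p_m)}{\ln m}\to\infty\qquad(m\to\infty).
\label{eq:fast}
\end{equation}

First, infinitely many $p_m$ are nonzero. For this step we use the original
frame, which has the same vacuum sector. Let $\mathcal N$ consist of the
finite combinations of basis states annihilated by $\rho$. For
$|z\rangle\in\mathcal N$, the conditions $\langle z|\dot\rho|z\rangle=0$ and
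$\dot\rho|z\rangle=0$ show in turn that $\mathcal N$ is invariant under
$\bdag$ and under $H+i\kappa n$. It is therefore invariant under
\begin{equation}
[H+i\kappa n,\bdag]=\cE+(i\kappa-\Delta_0-X)\bdag ,
\label{eq:comm}
\end{equation}
and so under $X\bdag$. If $p_m=0$ for all $m>m_0$, repeated use of $\bdag$
and $X\bdag$ places every $|m,k\rangle$ with $m+k>m_0$ in $\mathcal N$. The
quotient by $\mathcal N$ is then finite-dimensional. On it the commutator
has zero trace, while the last term of Eq.\ \ref{eq:comm} is nilpotent.
Since $\cE\ne0$, the quotient is trivial and $\rho=0$, which is impossible.

Second, we extract from $\rho$ a component concentrated near one high level.
In the polaron frame, the master equation can be written as
\begin{equation}
\dot\rho=-i(H_+\rho-\rho H_+^\dagger)-\frac{\cE^2}{2\kappa}\rho
+J\rho J^\dagger,
\end{equation}
with $H_+=H_0-i\kappa n+\cE B^\dagger$ and
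$J=\sqrt{2\kappa}B+i\cE/\sqrt{2\kappa}$. The last term is completely
positive. With $W(t)=e^{-iH_+t}$, stationarity thus implies
\begin{equation}
W(t)\rho W^\dagger(t)\le e^{\cE^2t/2\kappa}\rho .
\label{eq:dom}
\end{equation}

The operator $W$ never removes photons. Its Dyson term taking $j$ photons to
$j+k$ has norm at most
$e^{-\kappa jt}[(j+k)!/j!]^{1/2}(\cE/\kappa)^k/k!$. In
$W(t)e^{i\adag at}\Pi_0$, the time $t$ enters only as the upper limit on the
ages of the added photons, and a photon of age $\tau$ carries a factor
$e^{-\kappa\tau}$. For $\kappa t\ge1$ we therefore have
\begin{equation}
W(t)=S\,e^{-i\adag at}\,\Pi_0+W'(t),\qquad
\|S\|\le C,\qquad\|W'(t)\|\le Ce^{-\kappa t},
\end{equation}
with $S$ independent of $t$. The same bounds hold in norms weighted by
powers of $1+n$ and $1+\adag a$, because each added photon changes such a
norm by only a further bounded factor.

Take a large $m$ with $p_m>0$. Define $t_0$ by $e^{-2\kappa t_0}=p_m$, and
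set
\begin{equation}
R=\frac1{2\pi}\int_{t_0}^{t_0+2\pi}e^{imt}\,W(t)\,dt,\qquad
\rho_m=\frac{R\rho R^\dagger}{\Tr R\rho R^\dagger}.
\end{equation}
In each weighted norm, $R$ differs from $S|m,0\rangle\langle m,0|$ by at
most $C\sqrt{p_m}$. Moreover $\Pi_0R=|m,0\rangle\langle m,0|$ exactly. Hence
$p_m\le\Tr R\rho R^\dagger\le Cp_m$. With constants independent of $m$, the
state $\rho_m$ has bounded photon moments and satisfies
$cm^{q/2}\le\langle r^q\rangle\le Cm^{q/2}$ for each $q\ge0$. Equation
\ref{eq:dom} and convexity give
\begin{equation}
\rho_m\le Cp_m^{-\lambda}\rho,\qquad\lambda=1+\nmax/4 .
\label{eq:dom2}
\end{equation}
Since $\rho$ is stationary, this inequality persists as $\rho_m$ evolves.

Third, we let $\rho_m$ spread. Write $M_q(t)$ for its moment
$\langle r^q\rangle$ at time $t$. Fix an integer
$s>\max(2\alpha+3,\,8\lambda)$. We have
\begin{equation}
\cG r^q=\cE^2D\,q(q-3-2\alpha)\,r^{q-3},
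\label{eq:power}
\end{equation}
where powers of $r$ are understood to be cut off near the origin. For
$q\ge s$ the coefficient is positive, so Eqs.\ \ref{eq:bound} and
\ref{eq:key} give
\begin{align}
M_q(t)&\ge cM_q(0)+c\int_0^tM_{q-3}\,dt'-C(1+t),\label{eq:lower}\\
M_q(t)&\le CM_q(0)+C\int_0^tM_{q-3}\,dt'+C(1+t).\label{eq:upper}
\end{align}
By Eq.\ \ref{eq:lower}, $M_s(t)\ge cm^{s/2}$ up to a time $t_*$ equal to a
small fixed multiple of $m^{s/2}$. Iteration gives
$M_{s+3j}(t)\ge cm^{s/2}(1+t)^j$ on the same interval. Taking $j=s$, and
denoting the average over this interval by a bar, we obtain
$\bar M_{4s}\ge cm^{s(s+1)/2}$.

Most of this moment lies in the photon vacuum. Equation \ref{eq:average},
applied to $(1-\Pi_0)r^{4s}$, bounds the other sectors' share by
\begin{equation}
C\,\frac{M_{4s+1}(0)+M_{4s+1}(t_*)}{t_*}+C\bar M_{4s-1/4}
\le C\bigl(m^{2s+1}+\bar M_{4s-2}+\bar M_{4s-1/4}\bigr),
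\end{equation}
where we used Eq.\ \ref{eq:upper}. By Jensen's inequality, this is a
vanishing fraction of $\bar M_{4s}$ as $m\to\infty$. Vacuum levels below
$m^{s/4}$ contribute at most $Cm^{s^2/2}$, which is also a vanishing
fraction. For large $m$, Eq.\ \ref{eq:dom2} therefore requires
\begin{equation}
\sum_{m'\ge m^{s/4}}(m')^{2s}\,p_{m'}\ge p_m^{\lambda}.
\end{equation}

By Eq.\ \ref{eq:fast}, the sum of $(m')^{2s}\sqrt{p_{m'}}$ over the same
range is less than one for large $m$. Hence some level
$m'\ge m^{s/4}\ge m^{2\lambda}$ has $p_{m'}\ge p_m^{2\lambda}$. The ratio in
Eq.\ \ref{eq:fast} is then no larger at $m'$ than at $m$. Repeating the
argument gives an infinite sequence of levels on which this ratio stays
bounded, contradicting Eq.\ \ref{eq:fast}.

\heading{Stationary moments and the long-time heating law}

Let $\rho$ be stationary, with $\langle r^q\rangle$ finite for some $q\ge0$.
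We claim that $\langle r^{q'}\rangle$ is finite whenever $q<q'\le q+1/8$ and
$2\alpha$ lies outside $[q,q']$. For $r\geq2$ take
\begin{equation}
\phi_L=r^{q'+3}\bigl[1+(r/L)^\iota\bigr]^{-(q'-q)/\iota},\qquad\iota>0 .
\end{equation}
The logarithmic slope $\ell=r\phi_L'/\phi_L$ lies between $q+3$ and $q'+3$,
and $|r\ell'|\le\iota$. Moreover,
\begin{equation}
\cG\phi_L=\cE^2D\,\bigl[\ell(\ell-3-2\alpha)+r\ell'\bigr]\,\phi_L/r^3 .
\end{equation}
For small $\iota$, the bracket has one sign and is bounded away from zero.

Cut off $\phi_L$ smoothly on a scale $L'$. The corresponding $Q$ decays
rapidly in $r$, so stationarity gives $\Tr\rho\,\cL Q=0$. Equation
\ref{eq:key} holds with $s=q'+3$, uniformly in $L$ and $L'$. Its error is
$O(r^{q-1/8})$, which has a bounded expectation. Letting $L'\to\infty$ by
dominated convergence gives $\langle\phi_L/r^3\rangle\le C$. Letting
$L\to\infty$ then proves the claim.

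Starting from $q=0$, the claim shows that $\langle r^q\rangle$ is finite for
all $0\le q<2\alpha$. If any moment with $q\ge0$ and $q>2\alpha$ were
finite, then all moments would be, which the preceding section excludes. For
$\alpha>0$ this gives the moments in statement (i). For $\alpha<0$ it
applies already to $q=0$, so no stationary state exists.

To construct a stationary state when $\alpha>0$, we use time averages, as in
Ref.\ \cite{fagnola}. Any weak limit point $\rho_\infty$ of
$t^{-1}\int_0^t\rho(t')dt'$ is positive and has trace at most one. By
Fatou's lemma its time evolution is bounded above by $\rho_\infty$, so
conservation of trace makes it invariant. Now take $\phi=r^{q+3}$ with
$0<q<2\alpha$. Equations \ref{eq:key} and \ref{eq:power} give
$\Tr\rho Q\ge-C$ and $\frac{d}{dt}\Tr\rho Q\le C-c\langle r^q\rangle$. The
time averages of $\langle r^q\rangle$ and $\langle n\rangle$ are thus
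bounded. No probability escapes to infinity, and $\rho_\infty$ has unit
trace. This completes statement (i).

For $\alpha<0$, every such $\rho_\infty$ must vanish. The time-averaged
probability of any bounded range of $r$ therefore tends to zero. Take
$\phi=r^3$, for which $\cG\phi=9\cE^2D\nu$. The error in Eq.\ \ref{eq:key}
is $O(r^{-1/4})$, and its time average tends to zero by Eq.\ \ref{eq:bound}
and the Cauchy--Schwarz inequality. Hence
$\langle r^3\rangle/t\to9\cE^2D\nu$.

For $\phi=r^{3j}$ with $j\ge2$, Eq.\ \ref{eq:power} reads
$\cG\phi=9\cE^2D\,j(\nu+j-1)\,r^{3j-3}$. The errors in both $Q$ and $\cL Q$
involve lower moments, which are negligible by Jensen's inequality.
Induction on $j$ gives
\begin{equation}
\lim_{t\to\infty}\frac{\langle r^{3j}\rangle}{(9\cE^2Dt)^j}
=\nu(\nu+1)\cdots(\nu+j-1).
\end{equation}
These are the moments of the gamma distribution of shape $\nu$, and they
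determine it. Thus $r^3/(9\cE^2Dt)$ converges to that distribution, together
with all its positive moments. Since $r^2/2\beta$ and $\adag a$ have the
same moments to leading order, Eq.\ \ref{eq:law} follows, which completes
statement (ii).

\end{document}
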